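\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\begin{document}
\title[The growth threshold for Calabi's uniqueness theorem]{The growth threshold for Calabi's uniqueness theorem on complete K\"ahler manifolds}
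\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the volume and the potential may grow if a complete K\"ahler metric $\omega$ is to be determined by its volume form. In complex dimension $n\ge2$, suppose that balls of radius $R$ have volume $O(R^b)$ and that $\varphi$ is a solution of $(\omega+i\partial\bar\partial\varphi)^n=\omega^n$ of growth $O(R^a)$. We show that $\varphi$ is pluriharmonic if $2a+b\le4$, and we give a counterexample for every other pair $a,b\ge0$. No curvature assumption is made, and $\varphi$ may be a weak solution. In particular, uniqueness for bounded potentials, previously known in this generality up to quadratic volume growth, holds up to quartic growth and for no larger exponent.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
This article concerns the uniqueness half of the Calabi problem on complete noncompact manifolds. Let $(M,\omega)$ be a connected K\"ahler manifold of complex dimension $n\ge2$. The form $\omega_\varphi:=\omega+\ddb\varphi$ has the same volume form as $\omega$ when
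\begin{equation}\label{MA}
(\omega+\ddb\varphi)^n=\omega^n .
\end{equation}
If $M$ is compact and $\omega_\varphi>0$, then Calabi \cite{Cal} proved that $\omega_\varphi=\omega$.

On a complete noncompact manifold this is false. On flat $\C^n$, every constant positive $(1,1)$-form with the right determinant gives a solution of quadratic growth. On the Taub--NUT space, whose volume growth is cubic, the gradient flow of a moment map gives solutions of linear growth with $\omega_\varphi\ne\omega$ (see Section \ref{GH section}).

A uniqueness theorem must therefore restrict the size of $\varphi$ at infinity. Most known results also restrict the curvature or the asymptotic shape of $M$. We ask what is true when only the growth of $\varphi$ and the growth of the volume are given.

\begin{definition}[Solutions and growth functions]\label{def solution}
A \emph{solution} is a locally bounded $\omega$-plurisubharmonic function $\varphi$ that satisfies \eqref{MA} in the sense of Bedford and Taylor. It is \emph{trivial} if it is pluriharmonic, that is, if $\omega_\varphi=\omega$. When $(M,\omega)$ is complete, we fix $o\in M$, write $B_R$ for the open geodesic ball of radius $R$ around $o$, and set
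\[
V(R):=\int_{B_R}\omega^n,\qquad m(R):=\sup_{B_R}|\varphi| .
\]
\end{definition}

Every smooth $\varphi$ with $\omega_\varphi>0$ that satisfies \eqref{MA} is a solution in this sense.

\subsection{Main results}
\subsubsection{Statement of main theorems}
For polynomial growth rates we obtain a complete answer.

\begin{mtheorem}[Threshold theorem]\label{threshold theorem}
Let $n\ge2$ and let $a,b\ge0$ be real numbers. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item On every complete K\"ahler manifold of dimension $n$ with $V(R)=O(R^b)$, every solution with $m(R)=O(R^a)$ is trivial.
\item $2a+b\le4$.
\end{enumerate}
When $2a+b>4$, there is a counterexample in which $\varphi$ is smooth and $\omega_\varphi$ is uniformly equivalent to $\omega$.
\end{mtheorem}

\begin{remark}
One cannot conclude that $\varphi$ is constant, even for $a=0$, once $b>2$. The unit disc carries complete conformal metrics with area growth $O(R^{b})$, and its product with a complex torus has many bounded pluriharmonic functions. Thus, for bounded solutions, uniqueness of the \emph{potential} stops at the exponent two, while uniqueness of the \emph{metric} continues up to the exponent four.
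\end{remark}

The closest earlier result is due to Yuanqi Wang \cite{YQW}. In 2022 he proved, by a Caccioppoli argument, the uniqueness of bounded $C^{1,1}$ solutions on a general class of complete K\"ahler manifolds with $V(R_i)=O(R_i^2)$ along a sequence $R_i\to\infty$. Quadratic volume growth is also the setting of the first existence theorem of Tian and Yau \cite{TY1}. Bounded solutions have been constructed under faster volume growth as well, by Tian--Yau \cite{TY2} and Hein \cite{Hein}. As far as we know, no uniqueness theorem based on volume growth alone went beyond the exponent two. We obtain the following.

\begin{mcor}\label{TY corollary}
Let $(M,\omega_0)$ be a complete K\"ahler manifold whose volume growth satisfies
\[
\int^\infty\frac{R^3}{V(R)}\,dR=\infty,
\]
and let $F\in C^\infty(M)$ be bounded above. Suppose that
\[
(\omega_0+\ddb u)^n=e^F\omega_0^n
\]
has a smooth bounded solution $u$ with $\omega_0+\ddb u\ge c\,\omega_0$ for some $c>0$. Then every bounded $\omega_0$-plurisubharmonic solution of this equation is smooth and defines the same K\"ahler metric as $u$.
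\end{mcor}

The volume hypothesis holds if $V(R)=O(R^4\log R)$, and also if $V(R_i)=O(R_i^4)$ along a sequence $R_i\to\infty$. Both the corollary and the positive half of Theorem \ref{threshold theorem} come from one integral test.

\begin{mtheorem}[Uniqueness theorem]\label{uniqueness theorem}
Let $\varphi\not\equiv0$ be a solution on a complete K\"ahler manifold, with $m(R)=O(R^2)$. If
\begin{equation}\label{test}
\int^\infty\frac{R^3}{m(R)^2\,V(R)}\,dR=\infty,
\end{equation}
then $\varphi$ is trivial.
\end{mtheorem}

The negative half of Theorem \ref{threshold theorem} follows from the first three items of the next result.

\begin{mtheorem}[Non-uniqueness theorem]\label{nonuniqueness theorem}
Let $n\ge2$ and $\varepsilon>0$. In each of the following cases there is a complete K\"ahler manifold of dimension $n$ with a smooth nontrivial solution of the stated growth.
\begin{enumerate}[label=\textnormal{(\roman*)}]
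\item $m(R)=O(R^{2\alpha+\varepsilon})$ and $V(R)=O(R^{4-4\alpha})$, for any given $\alpha\in(0,1)$.
\item $m(R)=O(1)$ and $V(R)=O(R^4(\log R)^{2+\varepsilon})$.
\item $m(R)=O(R^2(\log R)^{1+\varepsilon})$ and $V(R)=O(1)$.
\item $m(R)=O(R)$ and $V(R)=O(R^2\ell(R))$, for any given smooth, concave, nondecreasing function $\ell$ on $[0,\infty)$ with $\ell(s)=s$ near $0$ and
\[
\int^\infty\frac{ds}{s\,\ell(s)}<\infty .
\]
\end{enumerate}
In all cases $\omega_\varphi$ is complete. In cases \textnormal{(i)--(iii)} it is uniformly equivalent to $\omega$.
\end{mtheorem}

\begin{remark}
Case (iv) shows that the test \eqref{test} is optimal. For functions $\ell$ of the above shape, the bounds $m(R)=O(R)$ and $V(R)=O(R^2\ell(R))$ force triviality exactly when $\int^\infty ds/(s\ell(s))=\infty$.

If one considers bounded potentials only, a logarithmic gap remains. Under the bound $V(R)=O(R^4(\log R)^\gamma)$, uniqueness holds for $\gamma\le1$ and fails for $\gamma>2$. We do not decide the range $1<\gamma\le2$.
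\end{remark}

\subsubsection{The hypotheses}
In Theorem \ref{uniqueness theorem} we do not assume that $\omega_\varphi$ is complete, comparable to $\omega$, or smooth. Smoothness is a real part of the conclusion, since \eqref{MA} has continuous non-smooth solutions on flat $\C^n$ \cite{He}.

We do need \eqref{MA} to be an equality. The argument of \cite{YQW} also applies to subsolutions, but for these the statement already fails at cubic volume growth. On the flat surface $\C\times(\C/i\Z)=\R^3\times S^1$, take $\varphi=-\varepsilon(1+|x|^2)^{-1/4}$ with $x\in\R^3$. Then $|\nabla^2\varphi|\le C\Delta\varphi\le C'\varepsilon$, so $\omega_\varphi>0$ and $\omega_\varphi^2>\omega^2$ for small $\varepsilon$.

\subsection{Uniqueness under geometric assumptions, and the linear case}
Stronger results are available on special manifolds. Yu Wang \cite{YW} proved rigidity on flat $\C^n$ for potentials of growth $o(R^2)$; see Chu--Liu \cite{CL} for recent work on quadratic growth. Conlon and Hein \cite{CH} proved a uniqueness theorem for asymptotically conical metrics, and pointed out that Taub--NUT obstructs its extension to smaller volume growth. Chiu and Sz\'ekelyhidi \cite{CS} treated subquadratic potentials on $\partial\bar\partial$-exact Calabi--Yau manifolds of maximal volume growth. These results use the geometry of the background in an essential way, and Theorem \ref{threshold theorem} shows that they must.

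Theorem \ref{uniqueness theorem} is closer in spirit to a linear fact, which goes back to Gromov \cite{Gro} in the case of finite energy.

\begin{theorem}[Li \cite{Li}]\label{Li theorem}
A harmonic function $h$ on a complete K\"ahler manifold is pluriharmonic if $\int_{B_R}|\nabla h|^2\,\omega^n=o(R^2)$.
\end{theorem}

We do not use this theorem, but Proposition \ref{defect inequality} below is a nonlinear version of the Hodge--Riemann argument that proves it.

\subsection{Strategy of proof}
Calabi's argument multiplies \eqref{MA} by $\varphi$ and integrates by parts. With a cutoff function, this bounds a Dirichlet energy on $B_R$ by roughly $m^2V/R^2$, which explains the exponent two.

We integrate by parts a second time. The mixed volume forms of $\omega$ and $\omega_\varphi$ define a nonnegative \emph{defect measure} $\sigma$, which vanishes only for trivial solutions. Using the equation, we write $\sigma$ as a divergence whose flux vanishes at points where $\omega_\varphi=\omega$. A pointwise inequality, valid however degenerate $\omega_\varphi$ may be, bounds this flux by the geometric mean of $\sigma$ and the energy density. This gains a second factor $R^{-2}$. Only first derivatives of cutoff functions appear, so curvature plays no role.

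For the counterexamples, we use the fact that on a K\"ahler surface the forms $\omega_0\pm\ddb\psi$ have the same square exactly when $\psi$ is $\omega_0$-harmonic. We construct torus-invariant metrics on which such a $\psi$ grows as slowly as Theorem \ref{uniqueness theorem} allows. Case (iv) is a variant of Taub--NUT with a thinner base.

\subsection{Outline of proof}
Section \ref{preliminaries} collects the pluripotential theory that we need. Section \ref{defect section} introduces the defect measure and proves the flux inequality. Theorem \ref{uniqueness theorem} is proved in Section \ref{uniqueness section}. Section \ref{examples section} constructs the examples and ends with the proofs of Theorem \ref{threshold theorem} and Corollary \ref{TY corollary}.

\section{Preliminaries}\label{preliminaries}
\subsection{Mixed measures and energies}
Let $\varphi$ be a locally bounded $\omega$-plurisubharmonic function. For $u,v\in C^\infty(M;\R)+\R\varphi$, set
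\begin{align*}
\mu_j&:=\omega_\varphi^j\wedge\omega^{n-j}, && 0\le j\le n,\\
Q_j(u,v)&:=\Re(i\partial u\wedge\bar\partial v)\wedge\omega_\varphi^j\wedge\omega^{n-1-j}, && 0\le j\le n-1,
\end{align*}
and
\[
\mu:=\sum_{j=0}^{n-1}\mu_j,\qquad Q:=\sum_{j=0}^{n-1}Q_j .
\]
Equation \eqref{MA} says that $\mu_n=\mu_0$, or equivalently that
\begin{equation}\label{telescoping}
\sum_{j=0}^{n-1}(\mu_{j+1}-\mu_j)=0 .
\end{equation}

We use the following standard facts. A reader interested only in smooth solutions needs just (1) and (2), which are then elementary, and can skip Section \ref{approximation section}.

\begin{theorem}[Bedford--Taylor \cite{BT1,BT2}; see also {\cite[Chapter 3]{GZ}}]\label{BT}
\leavevmode
\begin{enumerate}
\item The $\mu_j$ are nonnegative Radon measures. Each $Q_j$ is a symmetric bilinear form with values in Radon measures, and $Q_j(u,u)\ge0$. For smooth $\eta$, the measure $Q_j(\eta,\varphi)$ is supported in $\supp d\eta$, and $Q_j(\eta^2,\varphi)=2\eta\,Q_j(\eta,\varphi)$.
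\item For $w\in C_c^\infty(M)$,
\begin{align}
\int w\,(\mu_{j+1}-\mu_j)&=-\int Q_j(w,\varphi),\label{parts 1}\\
\int w\varphi\,(\mu_{j+1}-\mu_j)&=-\int\varphi\,Q_j(w,\varphi)-\int w\,Q_j(\varphi,\varphi).\label{parts 2}
\end{align}
\item If $\omega$-plurisubharmonic functions $\varphi_k$ decrease to $\varphi$ on an open set, then the associated measures $\mu_j$, $Q_j(\eta,\varphi_k)$ and $Q_j(\varphi_k,\varphi_k)$ converge weakly there to those of $\varphi$, for every smooth $\eta$.
\item Let $u,v$ be bounded plurisubharmonic functions on a ball in $\C^n$. If $(\ddb u)^n\le(\ddb v)^n$ and $\liminf(u-v)\ge0$ at the boundary, then $v\le u$.
\end{enumerate}
\end{theorem}

For smooth $\eta$ we have $i\partial\eta\wedge\bar\partial\eta\le|\nabla\eta|^2\omega$, where gradients and norms always refer to $\omega$. Hence $Q_j(\eta,\eta)\le|\nabla\eta|^2\mu_j$. By the Cauchy--Schwarz inequality, for every bounded Borel function $h$ with compact support,
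\begin{equation}\label{CS}
\left|\int h\,Q_j(\eta,\varphi)\right|\le\left(\int|\nabla\eta|^2\mu_j\right)^{1/2}\left(\int h^2\,Q_j(\varphi,\varphi)\right)^{1/2}.
\end{equation}
The same holds with $(Q,\mu)$ in place of $(Q_j,\mu_j)$.

When $M$ is complete and $0<R<R'$, a \emph{cutoff for $(R,R')$} is a function $\eta\in C_c^\infty(B_{R'})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le2/(R'-R)$. One obtains it by smoothing a function of the distance to $o$.

\subsection{Local approximation by smooth solutions}\label{approximation section}
Our pointwise inequality uses the equation. To pass it to weak solutions, we need approximations that are themselves solutions.

\begin{lemma}\label{approximation}
Let $\varphi$ be a solution. Every point of $M$ has a neighbourhood on which $\varphi$ is the decreasing limit of smooth solutions $\varphi_k$ with $\omega_{\varphi_k}>0$.
\end{lemma}

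\begin{proof}
Choose concentric coordinate balls $B\Subset B'$ and a smooth function $\phi_0$ with $\omega=\ddb\phi_0$ near $\overline{B'}$. Then $u:=\phi_0+\varphi$ is bounded and plurisubharmonic on $B'$, and $(\ddb u)^n=\omega^n$. Mollifying $u$ gives smooth functions $g_k$ that decrease to $u$ on $\overline B$.

By Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS}, the Dirichlet problem for the complex Monge--Amp\`ere equation on a ball, with smooth positive density and smooth boundary data, has a strictly plurisubharmonic solution that is smooth up to the boundary. Let $u_k$ be the solution of
\[
(\ddb u_k)^n=\omega^n\ \text{ in }B,\qquad u_k=g_k\ \text{ on }\partial B .
\]
By Theorem \ref{BT}(4) and the upper semicontinuity of $u$, we have $u\le u_{k+1}\le u_k$. The limit $v:=\lim u_k$ is plurisubharmonic, $v\ge u$, and $(\ddb v)^n=\omega^n$ by Theorem \ref{BT}(3).

For $\zeta\in\partial B$ we have $\limsup_{z\to\zeta}v(z)\le\inf_kg_k(\zeta)=u(\zeta)$. Hence the function $\tilde v$ that equals $v$ on $B$ and $u$ on $B'\setminus B$ is plurisubharmonic. It satisfies $(\ddb\tilde v)^n\ge\omega^n$, because equality holds off $\partial B$ and $\omega^n$ gives no mass to $\partial B$. Since $\tilde v=u$ near $\partial B'$, Theorem \ref{BT}(4) gives $\tilde v\le u$. Thus $v=u$, and we take $\varphi_k:=u_k-\phi_0$.
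\end{proof}

\section{The defect measure}\label{defect section}
In this section $\varphi$ is a solution, and $C$ denotes constants that depend only on $n$.

\subsection{The defect as a divergence}
\begin{definition}[Defect measure]
The \emph{defect measure} of $\varphi$ is
\[
\sigma:=\mu-n\,\omega^n=\sum_{j=0}^{n-1}(\mu_j-\mu_0).
\]
\end{definition}

\begin{lemma}\label{defect positive}
We have $\mu_j\ge\mu_0$ for all $j$, and hence $\sigma\ge\mu_1-\mu_0\ge0$. If $\sigma=0$, then $\varphi$ is trivial.
\end{lemma}

\begin{proof}
By Lemma \ref{approximation} and Theorem \ref{BT}(3), it suffices to prove the inequality for smooth $\varphi$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_\varphi$ with respect to $\omega$, so that $\prod\lambda_l=1$. Then $\mu_j/\mu_0$ is the arithmetic mean of all products of $j$ distinct eigenvalues. The geometric mean of these products is $1$, so $\mu_j\ge\mu_0$.

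If $\sigma=0$, then $\mu_1=\mu_0$, which says that $\varphi$ is harmonic in the sense of distributions. An $\omega$-plurisubharmonic function is determined by its values almost everywhere, so $\varphi$ is smooth. Now $\sum\lambda_l=n$ and $\prod\lambda_l=1$ force $\lambda_l=1$ for all $l$.
\end{proof}

For smooth $\eta$, define the \emph{flux}
\[
P(\eta):=\sum_{j=0}^{n-1}c_j\bigl(Q_j(\eta,\varphi)-Q_0(\eta,\varphi)\bigr),\qquad c_j:=\frac{n-1}{2}-j .
\]

\begin{lemma}\label{divergence}
For $w\in C_c^\infty(M)$ we have $\int w\,\sigma=-\int P(w)$.
\end{lemma}

\begin{proof}
Writing each $\mu_j-\mu_0$ as a telescoping sum gives
\[
\sigma=\sum_{j=0}^{n-1}(n-1-j)(\mu_{j+1}-\mu_j).
\]
Subtracting $\frac{n-1}2$ times \eqref{telescoping}, we get $\sigma=\sum_jc_j(\mu_{j+1}-\mu_j)$. By \eqref{parts 1},
\[
\int w\,\sigma=-\sum_jc_j\int Q_j(w,\varphi).
\]
Since $\sum_jc_j=0$, the right side equals $-\int P(w)$.
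\end{proof}

\subsection{The flux inequality}
\begin{prop}\label{defect inequality}
For $\eta\in C_c^\infty(M)$ and every bounded Borel function $h$ with compact support,
\begin{equation}\label{flux bound}
\left|\int h\,P(\eta)\right|\le C\left(\int h^2\,\sigma\right)^{1/2}\left(\int|\nabla\eta|^2\,Q(\varphi,\varphi)\right)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\varphi$ is smooth. At a given point, choose coordinates with
\[
\omega=i\sum dz_l\wedge d\bar z_l,\qquad\omega_\varphi=i\sum\lambda_l\,dz_l\wedge d\bar z_l .
\]
Let $e_{j,l}$ be the arithmetic mean of all products of $j$ distinct eigenvalues that omit $\lambda_l$. In particular $e_{0,l}=1$. Writing $u_l=\partial u/\partial z_l$, we have
\[
Q_j(u,v)=\frac1n\sum_le_{j,l}\Re(u_l\overline{v_l})\,\omega^n,\qquad\mu_j=\frac1n\sum_le_{j,l}\,\omega^n .
\]
Put $t_l:=\frac1n\sum_{j=0}^{n-1}e_{j,l}$ and $\sigma=S\omega^n$. Then
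\[
Q(\varphi,\varphi)=\sum_lt_l|\varphi_l|^2\,\omega^n,\qquad t_l\ge\frac1n,\qquad\sum_lt_l=n+S .
\]
We claim that
\begin{equation}\label{algebra}
(e_{j,l}-1)^2\le C\,S\,t_l\qquad\text{for all $j$ and $l$}.
\end{equation}

If $S\ge1$, we use that $e_{j,l}$ and $e_{0,l}=1$ both lie in $[0,nt_l]$. This gives
\[
(e_{j,l}-1)^2\le n^2t_l^2\le n^2(n+S)\,t_l\le n^2(n+1)\,S\,t_l .
\]

If $S\le1$, then Lemma \ref{defect positive} gives $\sum_l(\lambda_l-1)\le nS$, so every $\lambda_l$ is at most $2n$. Since $\prod\sqrt{\lambda_l}=1$, we have $\sum\sqrt{\lambda_l}\ge n$, and therefore
\[
\sum_l\bigl(\sqrt{\lambda_l}-1\bigr)^2\le\sum_l(\lambda_l-1)\le nS .
\]
Thus all eigenvalues lie within $C\sqrt S$ of $1$. Each $e_{j,l}$ is a polynomial in the eigenvalues that equals $1$ at $(1,\dots,1)$, so $|e_{j,l}-1|\le C\sqrt S$. As $t_l\ge1/n$, this proves \eqref{algebra}.

From \eqref{algebra} we get
\[
\frac{|P(\eta)|}{\omega^n}\le C\sum_{j,l}|e_{j,l}-1|\,|\eta_l|\,|\varphi_l|\le C\sqrt S\,|\nabla\eta|\Bigl(\sum_lt_l|\varphi_l|^2\Bigr)^{1/2}.
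\]
Consequently, for every constant $\kappa>0$,
\begin{equation}\label{measure inequality}
\pm P(\eta)\le\kappa\,\sigma+C\kappa^{-1}|\nabla\eta|^2\,Q(\varphi,\varphi).
\end{equation}

Inequality \eqref{measure inequality} is local and is preserved under weak convergence of measures. By Lemma \ref{approximation} and Theorem \ref{BT}(3), it holds for every solution. Write the three measures in \eqref{measure inequality} as densities with respect to a common Radon measure, and take the pointwise infimum over rational $\kappa$. The density of $|P(\eta)|$ is then at most $C$ times the geometric mean of the densities of $\sigma$ and $|\nabla\eta|^2Q(\varphi,\varphi)$. The Cauchy--Schwarz inequality gives \eqref{flux bound}.
\end{proof}

\section{Proof of uniqueness theorem \ref{uniqueness theorem}}\label{uniqueness section}
Let $\varphi$ be a solution on a complete K\"ahler manifold. In Sections \ref{mass section} and \ref{local section}, constants depend only on $n$.

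\subsection{Estimates of the mass and the energy}\label{mass section}
The first lemma is an inequality of Chern--Levine--Nirenberg type \cite{CLN}. The usual proof differentiates the cutoff twice, which we have to avoid.

\begin{lemma}\label{mass}
For all $R>0$,
\[
\mu(B_R)\le C\left(1+\frac{m(2R)}{R^2}\right)^{n-1}V(2R).
\]
\end{lemma}

\begin{proof}
Write $m=m(2R)$, $R_j=(2-j/n)R$ and $M_j=\mu_j(B_{R_j})$, so that $M_0=V(2R)$. Fix $j\le n-2$ and let $\eta$ be a cutoff for $(R_{j+1},R_j)$. Put $E_j=\int\eta^2Q_j(\varphi,\varphi)$ and $u=\varphi+m$. Then $0\le u\le2m$ on $B_{2R}$.

Applying \eqref{parts 1} and \eqref{parts 2} with $w=\eta^2$, and then \eqref{CS}, we find
\[
E_j=\int\eta^2u\,(\mu_j-\mu_{j+1})-2\int\eta u\,Q_j(\eta,\varphi)\le2mM_j+\frac{Cm}{R}(M_jE_j)^{1/2}.
\]
Hence $E_j\le C(m+m^2/R^2)M_j$. Using \eqref{parts 1} and \eqref{CS} again,
\[
\begin{split}
M_{j+1}\le\int\eta^2\mu_{j+1}&=\int\eta^2\mu_j-2\int\eta\,Q_j(\eta,\varphi)\\
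&\le M_j+\frac CR(M_jE_j)^{1/2}\le C\left(1+\frac m{R^2}\right)M_j .
\end{split}
\]
The lemma follows by iteration, since $R_j\ge R$ for all $j$.
\end{proof}

Set
\[
A(R):=\left(1+\frac{m(8R)}{R^2}\right)^{n-1}\frac{m(8R)^2\,V(8R)}{R^4}.
\]

\begin{lemma}\label{energy}
For all $R>0$ we have $\int_{B_{2R}}Q(\varphi,\varphi)\le CR^2A(R)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff for $(2R,4R)$. Sum \eqref{parts 2} over $j$, with $w=\eta^2$. The left side vanishes by \eqref{telescoping}, so
\[
\begin{split}
\int\eta^2Q(\varphi,\varphi)&=-2\int\eta\varphi\,Q(\eta,\varphi)\\
&\le2\,m(4R)\left(\int|\nabla\eta|^2\mu\right)^{1/2}\left(\int\eta^2Q(\varphi,\varphi)\right)^{1/2}.
\end{split}
\]
Therefore $\int\eta^2Q(\varphi,\varphi)\le C\,m(4R)^2R^{-2}\mu(B_{4R})$. Now apply Lemma \ref{mass} with radius $4R$.
\end{proof}

\subsection{Estimates of the defect}\label{local section}
\begin{prop}\label{defect estimates}
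Let $D(R):=\sigma(B_R)$. For all $R>0$,
\begin{align}
D(R)&\le C\,A(R),\label{defect 1}\\
D(R)^2&\le C\,A(R)\,\bigl(D(2R)-D(R)\bigr).\label{defect 2}
\end{align}
\end{prop}

\begin{proof}
Let $\eta$ be a cutoff for $(R,2R)$. Lemma \ref{energy} gives $\int|\nabla\eta|^2Q(\varphi,\varphi)\le CA(R)$.

Apply Lemma \ref{divergence} with $w=\eta^2$ and Proposition \ref{defect inequality} with $h=\eta$:
\[
\int\eta^2\sigma=-2\int\eta\,P(\eta)\le C\left(\int\eta^2\sigma\right)^{1/2}A(R)^{1/2}.
\]
This proves \eqref{defect 1}.

Next take $w=\eta$, and let $h$ be the indicator function of $\supp d\eta$. This set is contained in $B_{2R}\setminus B_R$ and carries $P(\eta)$. Hence
\[
D(R)\le\int\eta\,\sigma=-\int h\,P(\eta)\le C\bigl(D(2R)-D(R)\bigr)^{1/2}A(R)^{1/2},
\]
which is \eqref{defect 2}.
\end{proof}

\begin{remark}
Since $(\tr_\omega\omega_\varphi-n)\,\omega^n=n(\mu_1-\mu_0)\le n\sigma$, inequality \eqref{defect 1} is an interior estimate for second derivatives. If $m(8R)\le R^2$, then
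\[
\int_{B_R}(\tr_\omega\omega_\varphi-n)\,\omega^n\le C(n)\left(\frac{m(8R)}{R^2}\right)^2V(8R).
\]
The bound is quadratic in $\varphi$, and its constant is independent of the metric.
\end{remark}

\subsection{Summation over dyadic scales}
The last step is the summation argument familiar from Liouville theorems for subharmonic functions; compare Karp \cite{Karp} and Sturm \cite{Sturm}.

\begin{proof}[Proof of Theorem \ref{uniqueness theorem}]
Suppose that $\varphi$ is not trivial. Put $D_k=D(2^k)$ and $A_k=A(2^k)$. By Lemma \ref{defect positive}, there is $k_0\ge0$ with $D_k>0$ for all $k\ge k_0$. For these $k$ we also have $A_k>0$, by \eqref{defect 1}.

By \eqref{defect 2}, $D_{k+1}\ge D_k+D_k^2/(CA_k)$. Together with \eqref{defect 1}, this gives
\[
\frac1{D_k}-\frac1{D_{k+1}}\ge\frac1{CA_k+D_k}\ge\frac1{C'A_k}.
\]
Summing over $k\ge k_0$, we conclude that $\sum_{k\ge k_0}A_k^{-1}<\infty$.

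Since $m(R)=O(R^2)$, the first factor in the definition of $A(R)$ is bounded for $R\ge1$. The functions $m$ and $V$ are nondecreasing. Hence, with constants independent of $k$,
\[
\int_{2^{k+3}}^{2^{k+4}}\frac{R^3\,dR}{m(R)^2V(R)}\le\frac{C\,2^{4k}}{m(2^{k+3})^2\,V(2^{k+3})}\le\frac{C''}{A_k}.
\]
The integral in \eqref{test} therefore converges, which is a contradiction.
\end{proof}

\section{Proof of non-uniqueness theorem \ref{nonuniqueness theorem}}\label{examples section}
It suffices to treat $n=2$. In higher dimensions we take the product with a flat complex torus and pull back the solution, which changes none of the growth rates. Constants in this section may depend on the example.

\subsection{A family of torus-invariant metrics}
Let $\delta\colon\R\to(0,1)$ be smooth, with $\delta=\frac12$ on $(-\infty,0]$. Let $p$ be the solution of
\begin{equation}\label{riccati}
p'=3(1-\delta)-p-\delta p^2,\qquad p=1\ \text{ on }(-\infty,0].
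\end{equation}
The right side is positive at $p=0$ and negative at $p=3$. Hence $p$ is defined on all of $\R$, and $0<p<3$. Define
\begin{gather*}
\rho(\tau):=\exp\int_0^\tau\delta,\qquad y(\tau):=\exp\int_0^\tau(1-\delta),\qquad f(\tau):=\exp\int_0^\tau\delta(1+p),\\
s(\tau):=\int_{-\infty}^\tau\sqrt{\delta(t)(1-\delta(t))}\;e^{t/2}\,dt .
\end{gather*}
Note that $\rho y=e^\tau$. The function $\rho$ is a diffeomorphism from $\R$ onto $(0,\rho_\infty)$, for some $\rho_\infty\in(1,\infty]$. Let
\[
M:=\{x+i\xi\in\C^2:\ |x|<\rho_\infty\}\big/\,i\Z^2,
\]
with base point $o=0$. We use $(\rho,\theta)$ as polar coordinates for $x$, so that $y$, $f$ and $s$ become functions on $M$ that vanish where $x=0$.

\begin{prop}\label{toric proposition}
Suppose that
\begin{equation}\label{toric conditions}
\lim_{\tau\to\infty}s(\tau)=\infty\qquad\text{and}\qquad\sup_\R\ fe^{-\tau}\left(1+\frac p{\sqrt{1-\delta}}\right)<\infty .
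\end{equation}
Then $M$ carries a complete K\"ahler metric $\omega$ and a smooth nontrivial solution $\varphi$, with $\omega_\varphi$ uniformly equivalent to $\omega$, such that
\begin{equation}\label{toric growth}
m(R)\le Cf(\tau)\quad\text{and}\quad V(R)\le Cy(\tau)^2\qquad\text{whenever }s(\tau)=2R .
\end{equation}
\end{prop}

\begin{proof}
Let $u(x)$ be the radial function with $du/d\rho=y$ and $u(0)=0$, and let $\psi:=f\cos2\theta$. For $|x|\le1$ we have $u=|x|^2/2$ and $\psi=x_1^2-x_2^2$, so both functions are smooth. In the Euclidean orthonormal frame $(\partial_\rho,\rho^{-1}\partial_\theta)$,
\[
D^2u=\frac y\rho\begin{pmatrix}(1-\delta)/\delta&0\\0&1\end{pmatrix}>0 .
\]
Thus $\omega_0:=2\ddb u$ is a K\"ahler form, with metric $\sum u_{jk}(dx_jdx_k+d\xi_jd\xi_k)$.

The radial length element is $(dy\,d\rho)^{1/2}=ds$, so $s$ is $1$-Lipschitz for $\omega_0$. It is proper by \eqref{toric conditions}, so $\omega_0$ is complete. The gradient of $u$ maps the disc of radius $\rho(\tau)$ diffeomorphically onto the disc of radius $y(\tau)$. Hence the $\omega_0$-volume of $\{s\le s(\tau)\}$ is a constant multiple of $y(\tau)^2$.

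We have $\rho f_\rho=(1+p)f$. By \eqref{riccati},
\[
\rho^2f_{\rho\rho}=\Bigl(p+p^2+\frac{p'}\delta\Bigr)f=\frac{1-\delta}{\delta}(3-p)f .
\]
In the same frame as above, therefore,
\[
D^2\psi=\frac f{\rho^2}\begin{pmatrix}\frac{1-\delta}\delta(3-p)\cos2\theta&-2p\sin2\theta\\[2pt]-2p\sin2\theta&-(3-p)\cos2\theta\end{pmatrix}.
\]
After rescaling the frame to make it orthonormal for $D^2u$, this matrix becomes
\[
fe^{-\tau}\begin{pmatrix}(3-p)\cos2\theta&-2p\sqrt{\frac\delta{1-\delta}}\,\sin2\theta\\[4pt]-2p\sqrt{\frac\delta{1-\delta}}\,\sin2\theta&-(3-p)\cos2\theta\end{pmatrix}.
\]
It is trace free, so $\omega_0\wedge\ddb\psi=0$. It is bounded by \eqref{toric conditions}, so there is $c>0$ with $\pm c\,\ddb\psi\le\frac12\omega_0$. Set
\[
\omega:=\omega_0-c\,\ddb\psi,\qquad\varphi:=2c\,\psi .
\]
Both $\omega$ and $\omega_\varphi=\omega_0+c\,\ddb\psi$ lie between $\frac12\omega_0$ and $\frac32\omega_0$. They are distinct, and
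\[
\omega_\varphi^2-\omega^2=4c\,\omega_0\wedge\ddb\psi=0 .
\]
Finally, the $\omega$-ball $B_R$ lies in $\{s\le2R\}$, and $f$ is increasing. This gives \eqref{toric growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniqueness theorem}\,\textnormal{(i)}]
We let $\delta$ alternate between values close to $0$ and values close to $1$. Fix $\beta>0$ with $6\beta\le\varepsilon$ and $\alpha+3\beta\le1$. Choose $\delta$ periodic on $[1,\infty)$ so that, over one period,
\[
\text{the mean of $\delta$ is $\alpha$},\qquad\text{the mean of $|\delta'|+\delta(1-\delta)$ is at most $\beta$}.
\]
To do this, take $0<\delta_0<\min\{\alpha,1-\alpha,\beta/2\}$. Let $\delta$ equal $\delta_0$ and $1-\delta_0$ alternately on long intervals, joined by monotone transitions of length one, and adjust the ratio of the two lengths to obtain the mean $\alpha$.

By \eqref{riccati}, $p\le3(1-\delta)-p'$. Multiplying by $\delta$ and using $0<p<3$, we get
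\[
\delta p\le3\delta(1-\delta)+3|\delta'|-(\delta p)' .
\]
Hence $\int_0^\tau\delta p\le3\beta\tau+C$ for $\tau\ge0$. Since $\delta$ is bounded away from $0$ and $1$, we obtain for $\tau\ge0$
\[
f\le Ce^{(\alpha+3\beta)\tau},\qquad y\le Ce^{(1-\alpha)\tau},\qquad s\ge C^{-1}e^{\tau/2}.
\]
So \eqref{toric conditions} holds, and \eqref{toric growth} gives $m(R)=O(R^{2\alpha+6\beta})$ and $V(R)=O(R^{4-4\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniqueness theorem}\,\textnormal{(ii)} and \textnormal{(iii)}]
Let $\gamma=1+\varepsilon/2$. For large $\tau$, take $\delta=\tau^{-\gamma}$ in case (ii) and $1-\delta=\tau^{-\gamma}$ in case (iii). In both cases $s\ge C^{-1}e^{\tau/2}\tau^{-\gamma/2}$ for large $\tau$. So $s\to\infty$, and for large $\tau$
\begin{equation}\label{log bound}
e^\tau\le C\,s^2(\log s)^\gamma .
\end{equation}

In case (ii), $f$ is bounded because $(\log f)'\le4\delta$. Also $1-\delta$ is bounded away from zero, so \eqref{toric conditions} holds. Since $y\le e^\tau$ for $\tau\ge0$, we conclude from \eqref{toric growth} and \eqref{log bound} that $m(R)=O(1)$ and $V(R)=O(R^4(\log R)^{2\gamma})$.

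In case (iii), $y$ is bounded. Integrating $p'+p\le3(1-\delta)$ gives $p=O(\tau^{-\gamma})$. Hence $f\le Ce^\tau$ and $p/\sqrt{1-\delta}$ is bounded, so \eqref{toric conditions} holds. We conclude that $m(R)=O(R^2(\log R)^\gamma)$ and $V(R)=O(1)$.
\end{proof}

\subsection{Taub--NUT metrics over a thin base}\label{GH section}
For the last case we use the Gibbons--Hawking ansatz \cite{GH}, in the form that LeBrun \cite{LeB} gave for K\"ahler surfaces with a circle action. The choice $\ell(s)=s$ gives the Taub--NUT metric.

\begin{proof}[Proof of Theorem \ref{nonuniqueness theorem}\,\textnormal{(iv)}]
\emph{The base.} Let $\Sigma$ be $\R^2$ with the metric $g_\Sigma=ds^2+\ell(s)^2d\theta^2$ and area form $\omega_\Sigma$. It is complete, flat near the origin, and of nonnegative curvature. Let $N=\R\times\Sigma$ with metric $g_N=dx^2+g_\Sigma$, oriented by $dx\wedge\omega_\Sigma$, and let $q$ be its origin. By the concavity of $\ell$, the ball $B^N_R$ around $q$ has volume comparable to $R^2\ell(R)$.

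A complete manifold of nonnegative Ricci curvature has a positive Green function if and only if $\int^\infty R\,dR/\operatorname{vol}(B_R)<\infty$ \cite{Var,LY}. By our assumption on $\ell$, this applies to $N$. Let $G$ be the minimal positive Green function with pole $q$, normalized so that $G-1/(2\,d(q,\cdot))$ is harmonic near $q$. By the maximum principle on an exhaustion, $G$ is bounded outside any neighbourhood of $q$. Put $U:=1+G$.

\emph{The metric.} The form $*dU$ is closed on $N\setminus\{q\}$, and its integral over a small sphere around $q$ is $-2\pi$. Hence there is a circle bundle over $N\setminus\{q\}$ with a connection form $\Theta$ such that $d\Theta=*dU$. On its total space, define
\[
g:=U\,g_N+U^{-1}\Theta^2,\qquad\omega:=dx\wedge\Theta+U\,\omega_\Sigma .
\]
Then $d\omega=0$. If $w$ is a local holomorphic coordinate on $\Sigma$, the $(1,0)$-forms are spanned by $dw$ and $U\,dx+i\Theta$. We have
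\[
d(U\,dx+i\Theta)=2\,\frac{\partial U}{\partial w}\,dw\wedge dx+i\,\frac{\partial U}{\partial x}\,\omega_\Sigma ,
\]
which lies in the ideal generated by $dw$. So $(g,\omega)$ is K\"ahler.

Near $q$ the base is flat, and this is the usual Gibbons--Hawking metric with a pole of unit charge. The metric, the K\"ahler form and the circle action therefore extend smoothly over one added point $o$ above $q$; see \cite{AKL}. Let $M$ be the resulting surface.

The projection $M\to N$ is proper, and it is $1$-Lipschitz because $U\ge1$. Hence $M$ is complete and $|x|\le R$ on $B_R$. For $R\ge1$,
\[
V(R)\le C\int_{B^N_R}U\,d\mathrm{vol}_N\le C\,R^2\ell(R).
\]

\emph{The solution.} The function $x$ is a moment map for the circle action. So it is smooth on $M$, and $\nabla x$ is real holomorphic. We have
\[
|\nabla x|^2=U^{-1}\le1,\qquad\Delta_gx=U^{-1}\Delta_Nx=0 .
\]
Thus $\nabla x$ generates a global flow $\Phi_t$ of volume-preserving biholomorphisms. Since $\mathcal L_{\nabla x}\omega=2\ddb x$,
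\[
\Phi_t^*\omega=\omega+\ddb\varphi_t,\qquad\text{where}\quad\varphi_t:=2\int_0^tx\circ\Phi_{t'}\,dt' .
\]
Each $\varphi_t$ with $t>0$ is therefore a smooth solution that defines a complete metric. From $|x\circ\Phi_{t'}|\le|x|+t'$ we get $|\varphi_t|\le2t|x|+t^2$, so $m(R)=O(R)$.

If all the $\varphi_t$ were trivial, the gradient field $\nabla x$ would be Killing, and hence parallel. This is impossible, because its length $U^{-1/2}$ is not constant.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Theorem \ref{threshold theorem}]
If $2a+b\le4$, then $a\le2$ and $m(R)^2V(R)=O(R^4)$. So \eqref{test} holds for every solution $\varphi\not\equiv0$ of the given growth, and Theorem \ref{uniqueness theorem} applies.

Suppose that $2a+b>4$. If $a=0$, then $b>4$ and we use Theorem \ref{nonuniqueness theorem}(ii). If $b=0$, then $a>2$ and we use (iii). If $a,b>0$, there is $\alpha\in(0,1)$ with $1-b/4<\alpha<a/2$, and we use (i) with $\varepsilon=a-2\alpha$.
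\end{proof}

\begin{proof}[Proof of Corollary \ref{TY corollary}]
Let $\omega:=\omega_0+\ddb u$. Since $\omega\ge c\,\omega_0$, this metric is complete, and its volume growth satisfies
\[
V_\omega(R)\le e^{\sup F}\,V_{\omega_0}(R/\sqrt c).
\]
Hence $\int^\infty R^3\,dR/V_\omega(R)=\infty$. If $v$ is another bounded $\omega_0$-plurisubharmonic solution, then $\varphi:=v-u$ is a bounded solution of \eqref{MA} on $(M,\omega)$. By Theorem \ref{uniqueness theorem} it is pluriharmonic. So $v$ is smooth and $\omega_0+\ddb v=\omega$.
\end{proof}

\end{document}
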